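\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{openproblem}[lemma]{Open Problem}

\newcommand{\B}{\{0,1\}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\tk}{\tilde{\kappa}}

\title{On the Opening Length Needed for Vector Commitments\\ from Random Oracles}
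\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector commitment compresses $n$ bits into a short string, in such a way that any single bit can later be opened, but not to two different values. Given a random oracle, Merkle trees achieve security $2^{\lambda}$ with openings of $O(\lambda \log n)$ bits. We study whether the factor $\log n$ is necessary for schemes that may use the oracle in an arbitrary way.

We prove the tight bound $\Omega(\lambda\log n)$, for commitments of length $\poly(\lambda)$ and $n$ at least a large polynomial in $\lambda$, in each of the following cases:
\begin{itemize}
\item The verifier makes few queries. For a polynomial-query committer, ``few'' means up to $\Omega(\lambda/\log^3\lambda)$, whereas a Merkle verifier makes $\log n$. Nothing is assumed about the structure of the scheme. It follows that the total cost of verifying a Merkle opening (bits received plus bits of hash computed) is optimal among \emph{all} such random oracle schemes.
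\item The verifier makes many queries, but the position being opened determines which of the committer's queries it repeats. The queries and the openings may still be arbitrary functions of the data and of the oracle.
\end{itemize}
The same bounds hold for accumulators. We do not resolve the opening length for schemes that fall in neither case.

The proof has a parallel in a result of Shaltiel and Viola for black-box pseudorandom generators: short advice forces a construction to have a large part that can be fixed at a small cost in information. We show that short openings allow all popular oracle queries to be fixed cheaply, and that a cheap fixing leads to a false opening.
\end{abstract}

\section{Introduction}

\subsection{Background}

Vector commitments \cite{Mer87,LY10,CF13} let a party publish a short digest of a long vector, and later prove the value of any entry. They underlie authenticated data structures and the succinct arguments of Kilian and Micali \cite{Kil92,Mic00}. In these applications the length of an opening is a main cost.

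We work in the random oracle model. The oracle $\Or:D\to\B^w$ is a uniformly chosen function on a finite domain $D$, and both $D$ and $w\ge 1$ are arbitrary. Algorithms are charged only for oracle queries. Throughout the paper, $\delta=1/500$.

\begin{definition}[Vector commitments]
\label{dfn:VC}
A \textsf{vector commitment} with parameters $n,c,L$ is a pair of oracle procedures:
\begin{itemize}[noitemsep]
\item $\Com^{\Or}(v,\rho)$ receives $v\in\B^n$ and random coins $\rho$. It outputs a commitment $y\in\B^c$ and openings $\pi_1,\ldots,\pi_n\in\B^L$.
\item $\Ver^{\Or}(y,i,b,\pi)$ is deterministic, and accepts or rejects.
\end{itemize}
We require that $\Ver^{\Or}(y,i,v_i,\pi_i)$ accepts with probability at least $1-\delta$ over uniform $\Or,v,\rho$ and $i\in[n]$. An adversary \textsf{breaks} the scheme if, with probability at least $1/2$, it outputs $(y,i,\pi^0,\pi^1)$ such that $\Ver^{\Or}(y,i,b,\pi^b)$ accepts for both $b\in\B$. The scheme is \textsf{$\lambda$-secure} if no adversary that makes at most $2^{\lambda}$ queries breaks it.
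\end{definition}

Both requirements are weaker than the usual ones, so a lower bound for this definition also applies to the usual definitions.

\paragraph{Merkle trees.}
Take $w=3\lambda$, cut $v$ into blocks of $w$ bits, and hash the blocks in $\lfloor c/w\rfloor$ balanced binary trees. Every query includes the address of its node, and the roots form the commitment. Two conflicting openings reveal a collision, which gives the following.

\begin{proposition}[standard, \cite{Mer87}]
\label{prop:merkle}
For large $\lambda$, $3\lambda\le c\le n/2$ and $n\le 2^{\lambda}$, there is a $\lambda$-secure vector commitment with $L=O(\lambda\log(n/c))$, whose verifier makes $O(\log (n/c))$ queries.
\end{proposition}

Under number-theoretic assumptions, the length of an opening need not grow with $n$ \cite{LY10,CF13}. No such construction is known from hashing alone.

\begin{openproblem}
\label{op:main}
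Are Merkle trees optimal in the random oracle model? Specifically, can an entry be verified using $o(\lambda\log n)$ bits of opening, without a large increase in the number of oracle queries?
\end{openproblem}

\paragraph{Previous lower bounds.}
The closest earlier result is by Tamassia and Triandopoulos \cite{TT05}. They prove logarithmic lower bounds for schemes in which hash computations are arranged in a directed acyclic graph, and proofs consist of values taken from this graph. A general scheme may instead mask or combine hash values, pass them through an error-correcting code, let them decide which queries to make, or search for lucky ones. For general schemes, the only bound we are aware of is the folklore $L=\Omega(\lambda)$, obtained by trying all openings.

Several other results are related, but do not bound the dependence of a single opening on $n$ in this model. Catalano et al.\ \cite{CFGG22} rule out succinct vector commitments with algebraic verification in pairing-free groups. Haitner, Nukrai and Yogev \cite{HNY22} prove conditional lower bounds for a class of succinct arguments in the random oracle model. Lower bounds for memory checking \cite{DNRV09,BKV24} count probes to a memory that is being updated.

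\paragraph{Goals of this paper.}
We answer Open Problem \ref{op:main} without restricting how the oracle is used. Along the way, we identify a structural property that every scheme with short openings and efficient verification must have.

\subsection{Executions and patterns}
\label{sec:intro:patterns}

The \emph{honest execution} chooses $v,\rho$ uniformly, runs $\Com^{\Or}(v,\rho)$, and then runs $\Ver^{\Or}(y,i,v_i,\pi_i)$ for every $i\in[n]$. Let $N$ bound the number of distinct queries that it makes, and let $1\le Q\le N$ bound the number made by any one of these $n$ verifications. By adding dummy queries, we assume that there are exactly $N$ distinct queries.

Denote them by $x_1,\ldots,x_N$, in order of first appearance, and let $a_{\tau}=\Or(x_\tau)$. We refer to $\tau\in[N]$ as a \emph{time}. The execution is described by
\[ \omega=(v,\rho,a_1,\ldots,a_N). \]
This tuple is uniformly distributed, and $x_\tau$ is a function of $(v,\rho,a_1,\ldots,a_{\tau-1})$. For $S\subseteq[N]$ we write $Y_S=((\tau,x_\tau,a_\tau))_{\tau\in S}$.

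\begin{definition}[Patterns and popularity]
The \textsf{pattern} $P_i=P_i(\omega)$ is the sequence of times $(\tau_1,\tau_2,\ldots)$ such that the distinct queries of the $i$'th verification are $x_{\tau_1},x_{\tau_2},\ldots$, in this order. We also treat $P_i$ as a set. The \textsf{popularity} of a time $\tau$ is $\pop(\tau)=\Pr_{i\leftarrow[n]}[\tau\in P_i]$, which is a function of $\omega$. The \textsf{pattern entropy} of the scheme is
\[ \kappa=\frac1n\sum_{i\in[n]}H(P_i), \qquad\text{and we set}\qquad \tk=\kappa\cdot\log^2(2Q). \]
\end{definition}

A pattern lists only times, and says nothing about the queries or their answers. We call a scheme \emph{oblivious} if $\kappa=0$. Merkle trees are oblivious. For every scheme, counting sequences gives
\begin{equation}
\label{eq:kappa}
\kappa\le Q\cdot\log(N+1).
\end{equation}

\subsection{Our Results}

Table \ref{table} compares our bounds with earlier ones.

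\begin{table}[ht]
\small\centering
\caption{Opening length of $\lambda$-secure vector commitments}
\label{table}
\smallskip
\begin{tabular}{|c|c|c|}
\hline\hline
Result & Schemes & Bound\\ \hline\hline
folklore & all & $L=\Omega(\lambda)$\\ \hline
\cite{TT05} & hash graphs & $\Omega(\log n)$ hash values\\ \hline
Thm \ref{thm:main} & all with $Q\log^2(2Q)\log(N+1)\le\gamma\lambda$ & $L=\Omega(\lambda\log(n/c))$\\ \hline
Thm \ref{thm:main} & oblivious, any $Q$ & $L=\Omega(\lambda\log(n/c))$\\ \hline
Cor \ref{cor:all} & all & $L+\lambda Q=\Omega(\lambda\log(n/c))$\\ \hline
\cite{Mer87} & upper bound & $L+\lambda Q=O(\lambda\log(n/c))$\\ \hline\hline
\end{tabular}

\smallskip
Here $n\ge c\lambda^6$. The cited statements give the upper limits on $n$ and $N$.
\end{table}

\subsubsection{A tight lower bound on the length of openings}

\begin{theorem}
\label{thm:main}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $\lambda$. If a $\lambda$-secure vector commitment has $n,N\le 2^{\lambda/4}$ and $\tk\le\gamma\lambda$, then
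\[ L\ \ge\ \gamma\cdot\lambda\cdot\log\frac{n}{c\cdot\lambda^5}. \]
\end{theorem}

For $n\ge c\lambda^6$ this matches Proposition \ref{prop:merkle} up to a constant factor. The condition on $\tk$ holds for every oblivious scheme. By (\ref{eq:kappa}), when $N=\poly(\lambda)$ it also holds for every scheme in which $Q$ is at most a small constant times $\lambda/\log^3\lambda$. In that setting Merkle trees have $Q=O(\log\lambda)$, so even an almost exponential increase in the number of queries saves only a constant factor in $L$.

If verification is also charged $\lambda$ per query, no condition on patterns is needed.

\begin{corollary}
\label{cor:all}
For large $\lambda$, every $\lambda$-secure vector commitment with $n,N\le2^{\lambda^{0.49}}$ satisfies $L+\lambda Q\ge\gamma\lambda\log\frac{n}{c\lambda^5}$.
\end{corollary}

Our adversary computes $y$ honestly, from a random vector. For this reason the bounds also hold for accumulators (see Section \ref{sec:main}).

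\paragraph{What is not covered.}
We do not prove that $L=\Omega(\lambda\log n)$ when $\tk>\gamma\lambda$. Such a scheme must have both many verifier queries and highly unpredictable patterns, and for it we obtain only Corollary \ref{cor:all}. Also, our adversary is computationally unbounded, so the results do not apply to schemes that rely on additional computational assumptions.

\subsubsection{Short openings force a cheap fixing}

Shaltiel and Viola \cite{SV23} study black-box constructions of pseudorandom generators from hard functions. They measure how much information about a random function has to be fixed in order to fix $j$ outputs of the construction. They show that if the reduction has $a$ bits of advice and makes $q$ queries, then $a+j(\log q+O(1))$ bits suffice, and they derive impossibility results from this structure.

Our results have a similar form. The opening takes the role of the advice, the verifier takes the role of the reduction, and the objects to be fixed are the popular queries.

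\begin{definition}[The cost of fixing the popular queries]
\label{dfn:fix}
Let $\xi$ be a finitely supported random variable that is independent of $(v,\rho,\Or)$. A \textsf{fixing} is a function $\Theta$ of $(\omega,\xi)$ from which one can recover $\xi$, the commitment $y$, a set $T\subseteq[N]$, and $Y_T$. Its \textsf{cost} is
\[ \cost(\Theta)=H(\Theta\mid\xi)-w\cdot\Ex|T|. \]
It is a \textsf{$p$-fixing} if, for an independent uniform $i\in[n]$,
\[ \Pr[\exists\tau\in P_i\setminus T:\ \pop(\tau)\ge p]\le\delta. \]
\end{definition}

We do not charge for the answers at times in $T$, because an adversary can keep these queries as they are. The cost bounds what $\Theta$ says about the rest of the execution.

\begin{theorem}
\label{thm:fix}
There is a constant $C$ such that the following holds for every vector commitment. Let $n_0=\frac{n}{c\cdot(L+\tk+1)}$, and assume that $n_0\ge C\log^2(2Q)$. Then there are $0<p\le1$ and a $p$-fixing $\Theta$ with $\cost(\Theta)\le\delta^2n$ and
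\[ p\cdot\cost(\Theta)\le C\cdot\left(\frac{L}{\log n_0}+\tk+1\right). \]
\end{theorem}

\paragraph{Our interpretation.}
In a single Merkle tree, the queries of popularity at least $p$ form the top of the tree. Fixing them costs about $w/p$ bits, namely the digests that enter the top from below. Hence $p\cdot\cost$ is about the length of one digest, which is about $L/\log n$. Theorem \ref{thm:fix} says that an arbitrary scheme with small $\tk$ has a ``level'' whose ``digests'' are this short, even if it has no levels or digests in any syntactic sense.

\paragraph{Technique.}
Consider the queries needed to verify $m$ random positions. Take their entropy, subtract $w$ per answer, and divide by $m$. This quantity is at most $L+1$, and it cannot become very negative. So there is a scale $m$ at which it hardly decreases. At that scale we split the positions into blocks, and apply submodularity of entropy in the form of uncrossing \cite{Lov83}. This shows that the queries shared by many blocks are cheap to fix. Charging each of logarithmically many scales to one budget is in the spirit of the chronogram method \cite{FS89}.

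\subsubsection{A cheap fixing yields a false opening}

\begin{theorem}
\label{thm:attack}
There is a constant $C$ such that the following holds. If a vector commitment has a $p$-fixing $\Theta$ with $0<p\le 1$ and $\cost(\Theta)\le\delta^2n$, then it is broken by an adversary that makes at most
\[ Q\cdot N\cdot2^{\,C\cdot(p\cdot\cost(\Theta)+\kappa\log(2Q)+1)} \]
queries. The adversary computes $y$ honestly from uniformly chosen $v$ and $\rho$.
\end{theorem}

\paragraph{Technique.}
The adversary commits honestly, and then simulates a second execution with the same fixing. In the simulation it invents all unfixed answers, except those that the verifier of one position will see, which it takes from the real oracle. It succeeds if these real answers fit the fixing. The fixing imposes $\cost(\Theta)$ bits of constraints, and each unfixed query concerns at most a $p$ fraction of the positions. As in Shearer's lemma \cite{CGFS86}, a typical position is therefore subject to only $O(p\cdot\cost(\Theta))$ of these bits. To repeat the attempt, we first fix likely queries one at a time until none is left. This step is the heavy-query learning of \cite{IR89,BM07}, and is analogous to the iterative process in \cite{SV23}.

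\subsection{Organization of this paper}
Section \ref{sec:prelims} collects the tools that we need. Theorem \ref{thm:fix} is proven in Section \ref{sec:fix}, and Theorem \ref{thm:attack} in Section \ref{sec:attack}. Section \ref{sec:main} combines them to prove Theorem \ref{thm:main} and its corollaries. Section \ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base two. Throughout, we set
\[ r_0=\lceil4\ln(Q/\delta)\rceil=\Theta(\log(2Q)), \qquad\text{so that}\qquad Q\cdot e^{-r_0/4}\le\delta. \]

\paragraph{Entropy.}
We use $H$ for Shannon entropy. We use the chain rule and the data processing inequality for entropy and for KL-divergence, as well as the following facts (see \cite{CT06}).
\begin{itemize}[noitemsep]
\item $H(X\mid Y,Z)\ge H(X\mid Z)-H(Y\mid Z)$.
\item For random variables $X_1,\ldots,X_N,Y$, the map $S\mapsto H((X_\tau)_{\tau\in S}\mid Y)$ is submodular.
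\item A random leaf of a $2^w$-ary tree has entropy at most $w$ times its expected depth.
\item A bit that equals one with probability $\frac12+\beta$ has entropy at most $1-2\beta^2$.
\end{itemize}

\paragraph{Tail bounds.}
If $X$ is binomial with mean $\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$, and $\Pr[X\ge s]\le(e\mu/s)^s$ for every $s>0$.

\paragraph{Uncrossing.}
A set function $\phi$ is submodular if $\phi(A)+\phi(B)\ge\phi(A\cup B)+\phi(A\cap B)$ for all $A,B$. The next lemma is standard \cite{Lov83}.

\begin{lemma}
\label{lem:uncross}
Let $\phi$ be submodular, and let $U_1,\ldots,U_R\subseteq[N]$. Let $T_r$ be the set of elements that lie in at least $r$ of these sets. Then $\sum_{r=1}^R\phi(T_r)\le\sum_{h=1}^R\phi(U_h)$.
\end{lemma}

\begin{proof}
As long as two of the sets are incomparable, replace them by their union and their intersection. This preserves the number of sets that contain each element, and does not increase the sum of the values of $\phi$. It strictly increases the sum of the squared sizes, so the process ends, and it ends with a chain. The only chain with the given multiplicities is $T_1\supseteq\cdots\supseteq T_R$.
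\end{proof}

\section{Short openings force a cheap fixing}
\label{sec:fix}

In this section we prove Theorem \ref{thm:fix}.

\paragraph{Roadmap for this section.}
In Section \ref{sec:fix:excess} we define the excess of a set of times, and bound it from both sides. In Section \ref{sec:fix:scale} we find a scale at which the shared queries have small excess. In Section \ref{sec:fix:done} we turn these queries into a fixing.

\subsection{The excess of a set of times}
\label{sec:fix:excess}

For $m\ge1$, let $\xi_m=(i_1,\ldots,i_m)$ consist of uniform positions that are independent of each other and of $(v,\rho,\Or)$. Let $\Pi_m=(\xi_m,P_{i_1},\ldots,P_{i_m})$. By subadditivity of entropy,
\begin{equation}
\label{eq:patterns}
H(\Pi_m\mid\xi_m)\le m\kappa \qquad\text{and}\qquad H(y,\Pi_m\mid\xi_m)\le c+m\kappa.
\end{equation}

\begin{definition}[Excess]
For a set $S\subseteq[N]$ that is a function of $\Pi_m$, let
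\[ f_m(S)=H(Y_S\mid y,\Pi_m)-w\cdot\Ex|S|. \]
Let $U=P_{i_1}\cup\cdots\cup P_{i_m}$, and let $d(m)=f_m(U)/m$.
\end{definition}

\begin{claim}
\label{clm:upper}
$d(m)\le L+1$.
\end{claim}

\begin{proof}
Given $y$ and $\Pi_m$, we can recover $Y_U$ from the $m$ pairs $(v_{i_h},\pi_{i_h})$ and the answers $(a_\tau)_{\tau\in U}$. To do so, rerun each of the $m$ verifications. Whenever it makes a new query, its pattern tells us the time $\tau$ of this query. We thereby learn $x_\tau$, and we answer with $a_\tau$. The pairs have entropy at most $m(L+1)$. Given $\Pi_m$, the answers have entropy at most $w\cdot\Ex|U|$.
\end{proof}

\begin{claim}
\label{clm:lower}
For every $S$ that is a function of $\Pi_m$, $f_m(S)\ge-(c+m\kappa)$. In particular, $d(m)\ge-\kappa-1$ for $m\ge c$.
\end{claim}

\begin{proof}
The vector $(a_1,\ldots,a_N)$ is uniform and independent of $\xi_m$. By (\ref{eq:patterns}), its entropy given $(y,\Pi_m)$ is at least $wN-c-m\kappa$. Given $\Pi_m$, the answers outside $S$ have entropy at most $w(N-\Ex|S|)$. Hence the answers in $S$ have entropy at least $w\cdot\Ex|S|-c-m\kappa$ given $(y,\Pi_m)$, and these answers are part of $Y_S$.
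\end{proof}

\subsection{Choosing a scale}
\label{sec:fix:scale}

Let $R=4r_0^2$. Suppose that $m=Rk$, and split $i_1,\ldots,i_m$ into $R$ consecutive blocks of size $k$. Let $U_h$ be the union of the patterns in block $h$. Let $T_r$ be the set of times that lie in at least $r$ of the sets $U_1,\ldots,U_R$. All these sets are functions of $\Pi_m$, and $T_1=U$.

\begin{claim}
\label{clm:shared}
$\sum_{r=2}^Rf_m(T_r)\le m\cdot(d(k)-d(m))$.
\end{claim}

\begin{proof}
For each value $\varpi$ of $\Pi_m$, the function $S\mapsto H(Y_S\mid y,\Pi_m=\varpi)-w|S|$ is submodular. Applying Lemma \ref{lem:uncross} to it, and averaging over $\varpi$, gives
\[ \sum_{r=1}^Rf_m(T_r)\le\sum_{h=1}^Rf_m(U_h). \]
If we condition only on $y$ and on the positions and patterns of block $h$, the entropy of $Y_{U_h}$ can only grow. Therefore $f_m(U_h)\le k\cdot d(k)$, and the right side is at most $m\cdot d(k)$. The term $r=1$ on the left equals $m\cdot d(m)$.
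\end{proof}

We now choose $k$. Let
\[ B=L+3+(R+1)\kappa,\qquad X=\frac{\delta^2n}{c\cdot B},\qquad s=\left\lfloor\frac{\log X}{\log R}\right\rfloor. \]
Since $R=\Theta(\log^2(2Q))$, we have $B=O(L+\tk+1)$, and so $X=\Omega(n_0)$. If the constant $C$ in the assumption $n_0\ge C\log^2(2Q)$ is large enough, then $X\ge R$ and $X\ge\sqrt{n_0}$. Consequently,
\begin{equation}
\label{eq:s}
s\ge1\qquad\text{and}\qquad s\log R\ge\tfrac12\log X\ge\tfrac14\log n_0.
\end{equation}

By Claims \ref{clm:upper} and \ref{clm:lower}, the numbers $d(c),d(cR),\ldots,d(cR^s)$ all lie in $[-\kappa-1,L+1]$. Hence there is $k\in\{c,cR,\ldots,cR^{s-1}\}$ for which
\[ d(k)-d(Rk)\le\frac{L+\kappa+2}{s}. \]
Fix this $k$ and let $m=Rk$. Define
\[ g_r=f_m(T_r)+c+m\kappa \qquad\text{and}\qquad A=\frac{L+\kappa+2}{s}+1+R\kappa. \]

\begin{claim}
\label{clm:r}
There is an integer $r\in[r_0,r_0^2]$ with $r\cdot g_r\le mA/\ln r_0$. Moreover, $g_r\le\delta^2n$.
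\end{claim}

\begin{proof}
By Claim \ref{clm:lower}, every $g_r$ is nonnegative. By Claim \ref{clm:shared}, and because $Rc\le m$,
\[ \sum_{r=2}^Rg_r\le m\cdot\frac{L+\kappa+2}{s}+R(c+m\kappa)\le mA. \]
The first statement follows since $\sum_{r=r_0}^{r_0^2}1/r\ge\ln r_0$. For the second, note that $A\le B$ and $m\le cR^s\le cX$. Thus $g_r\le mA\le cXB=\delta^2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fix}}
\label{sec:fix:done}

Take $r$ from Claim \ref{clm:r}, and define
\[ \xi=\xi_m,\qquad T=T_r,\qquad\Theta=(y,\Pi_m,Y_T),\qquad p=\frac{4r}{m}. \]
Since $4r\le R$, we have $p\le pk=4r/R\le1$.

\begin{claim}
$\Theta$ is a $p$-fixing.
\end{claim}

\begin{proof}
Fix $\omega$, a position $i$, and a time $\tau\in P_i$ with $\pop(\tau)\ge p$. Over the choice of $\xi$, the $R$ events $\tau\in U_h$ are independent. Each has the same probability, which is at least $1-e^{-pk}\ge pk/2=2r/R$. The number of them that occur is therefore binomial with mean at least $2r$, and so $\Pr[\tau\notin T_r]\le e^{-r/4}$. A union bound over the at most $Q$ times in $P_i$ gives $Qe^{-r_0/4}\le\delta$.
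\end{proof}

By the chain rule and (\ref{eq:patterns}),
\[ \cost(\Theta)\le c+m\kappa+H(Y_T\mid y,\Pi_m)-w\cdot\Ex|T|=g_r\le\delta^2n. \]
Finally, $\ln r_0=\Omega(\log R)$. Using Claim \ref{clm:r} and (\ref{eq:s}),
\[ p\cdot\cost(\Theta)\le\frac{4A}{\ln r_0}=O\left(\frac{L+\kappa+2}{s\log R}+1+R\kappa\right)=O\left(\frac{L}{\log n_0}+\tk+1\right). \]
This proves Theorem \ref{thm:fix}.

\section{A cheap fixing yields a false opening}
\label{sec:attack}

In this section we prove Theorem \ref{thm:attack}. Let $\Theta$ be the given $p$-fixing and let $\Delta=\cost(\Theta)$. (Claim \ref{clm:def} below implies that $\Delta\ge0$.) Set
\[ m=\left\lceil\frac{r_0}{p}\right\rceil,\qquad t=\frac{4p\Delta+4r_0\kappa+1}{\delta},\qquad M=\lceil12\cdot2^t\rceil,\qquad\eps=\frac1{8(N+MQ)}. \]
The parameter $m$ is unrelated to the one in Section \ref{sec:fix}.

\paragraph{Roadmap for this section.}
In Section \ref{sec:attack:exp} we define an experiment that extends the fixing. In Section \ref{sec:attack:share} we show that, in this experiment, the answers seen by a random verifier are not very constrained. Section \ref{sec:attack:adv} describes the adversary, and Section \ref{sec:attack:success} analyzes it.

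\subsection{Extending the fixing}
\label{sec:attack:exp}

Consider the following \emph{reference experiment}. Choose $Z=(v,\rho,\Or)$ uniformly from the set $\Zs$ of all such triples. Choose $\xi$, and let $\omega$ and $\Theta$ be the resulting execution and fixing. Independently of all these, choose uniform and independent positions $J=(j_1,\ldots,j_m)$. Let $V=\{x_\tau:\tau\in P_{j_1}\}$.

Now run the following iterative process. It is given $\Theta$ and oracle access to $\Or$, but it does not see $J$.
\begin{itemize}[noitemsep]
\item Start with $E=\{x_\tau:\tau\in T\}$. The values of $\Or$ on $E$ are recorded in $\Theta$.
\item Suppose that some $x\notin E$ belongs to $V$ with probability at least $\eps$, conditioned on $\Theta$ and on the answers obtained so far. Then query the first such $x$, add it to $E$, and repeat. If there is no such $x$, stop.
\end{itemize}
From now on $E$ denotes the final set, and $K=|E|-|T|$ is the number of queries made. Let $\Theta^+$ consist of $\Theta$ together with these queries and their answers. Let
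\[ \Lambda=(\Theta^+,J,P_{j_1},\ldots,P_{j_m}). \]
Note that $J$ is independent of $(Z,\Theta^+)$.

\begin{claim}
\label{clm:light}
$\Ex[K]\le Q/\eps$. Moreover, for every value $\theta$ of $\Theta^+$ and every $x\notin E$, $\Pr[x\in V\mid\Theta^+=\theta]<\eps$.
\end{claim}

\begin{proof}
The queries of the process are distinct, and each one lies in $V$ with conditional probability at least $\eps$. Hence $\eps\cdot\Ex[K]\le\Ex|V|\le Q$. The second statement is the stopping rule.
\end{proof}

For a value $\theta$ of $\Theta^+$, let $\Zs_\theta\subseteq\Zs$ be the set of triples whose oracle has the recorded values on $E$. Then $|\Zs_\theta|=|\Zs|\cdot2^{-w|E|}$. For $W\in\{\Theta^+,\Lambda\}$, define
\[ \Def(W)=\log|\Zs|-w\cdot\Ex|E|-H(Z\mid W). \]
This is the expected KL-divergence of the distribution of $Z$ given $W$ from the uniform distribution on $\Zs_{\Theta^+}$.

\begin{claim}
\label{clm:def}
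$0\le \Def(\Theta^+)\le\Delta$, and $\Def(\Lambda)\le\Delta+m\kappa$.
\end{claim}

\begin{proof}
KL-divergence is nonnegative. Given $\Theta$, the process is a $2^w$-ary decision tree, and so
\[ H(\Theta^+\mid\xi)\le H(\Theta\mid\xi)+w\cdot\Ex[K]=\Delta+w\cdot\Ex|E|. \]
As $\Theta^+$ determines $\xi$, and $\xi$ is independent of $Z$, we have $H(Z\mid\Theta^+)\ge\log|\Zs|-H(\Theta^+\mid\xi)$. This gives $\Def(\Theta^+)\le\Delta$. Conditioning further on $J$ does not change the entropy of $Z$. Given $J$, the $m$ patterns have entropy at most $m\kappa$, which gives the bound on $\Def(\Lambda)$.
\end{proof}

Let $\beta_i(\theta)=\left|\Pr[v_i=1\mid\Theta^+=\theta]-\frac12\right|$.

\begin{claim}
\label{clm:free}
For a uniform $i\in[n]$, $\Ex[\beta_i(\Theta^+)]\le\delta$.
\end{claim}

\begin{proof}
Under the uniform distribution on $\Zs_\theta$, the vector $v$ is uniform. By data processing, $n-H(v\mid\Theta^+)\le\Def(\Theta^+)\le\delta^2n$. By subadditivity, the left side is at least $\sum_i(1-H(v_i\mid\Theta^+))\ge2\sum_i\Ex[\beta_i(\Theta^+)^2]$. The claim follows by Cauchy--Schwarz.
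\end{proof}

\subsection{The share of one position}
\label{sec:attack:share}

Let $F_\tau=(\Lambda,v,\rho,a_1,\ldots,a_{\tau-1})$, and note that $F_\tau$ determines $x_\tau$ and $E$. Let $q_\tau(\cdot)$ be the distribution of $a_\tau$ given $F_\tau$. Define
\[ u_\tau=\begin{cases}\log\big(2^w\cdot q_\tau(a_\tau)\big)&\text{if }x_\tau\notin E,\\ 0&\text{if }x_\tau\in E,\end{cases}
\qquad\qquad k_\tau=\Ex[u_\tau\mid F_\tau]. \]
Thus $u_\tau$ measures how much likelier the answer $a_\tau$ is than a fresh oracle answer.

\begin{claim}
\label{clm:chain}
For every $\tau$, $k_\tau\ge0$ and $\Ex[2^{-u_\tau}\mid F_\tau]\le1$. Moreover, $\sum_\tau\Ex[k_\tau]\le\Delta+m\kappa$.
\end{claim}

\begin{proof}
The first two statements are trivial if $x_\tau\in E$. Otherwise, $k_\tau$ is the KL-divergence of $q_\tau$ from uniform, and $\Ex[2^{-u_\tau}\mid F_\tau]=\sum_{a:q_\tau(a)>0}2^{-w}\le1$.

For the last statement, consider the execution of a uniform element of $\Zs_\theta$. In it, $(v,\rho)$ is uniform. Each $a_\tau$ is the recorded value if $x_\tau\in E$, and is otherwise uniform given the past. By the chain rule, the expected KL-divergence of the distribution of $\omega$ given $\Lambda$ from this distribution is at least $\sum_\tau\Ex[k_\tau]$. By data processing, it is at most $\Def(\Lambda)$.
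\end{proof}

The next claim is the point at which popularity is used.

\begin{claim}
\label{clm:share}
$\Pr\left[\sum_{\tau\in P_{j_1}}u_\tau>t\right]\le3\delta$.
\end{claim}

\begin{proof}
Call a time \emph{crowded} if it lies in $P_{j_h}$ for more than $4r_0$ indices $h\in[m]$. Let $W_h$ be the set of times in $P_{j_h}$ that are not crowded, and let $G_h=\sum_{\tau\in W_h}u_\tau$.

\emph{The times that are not crowded.}
The sets $W_h$ are determined by $\Lambda$, and each time lies in at most $4r_0$ of them. By Claim \ref{clm:chain},
\[ \sum_{h=1}^m\Ex[G_h]=\Ex\left[\sum_{h=1}^m\sum_{\tau\in W_h}k_\tau\right]\le4r_0(\Delta+m\kappa). \]
Permuting $j_1,\ldots,j_m$ does not change the experiment, so all the terms $\Ex[G_h]$ are equal. As $m\ge r_0/p$, we get $\Ex[G_1]\le4p\Delta+4r_0\kappa$.

Applying $\Ex[2^{-u_\tau}\mid F_\tau]\le1$ for $\tau=N,\ldots,1$ gives $\Ex[2^{-G_1}]\le1$. Since $\max(-G_1,0)\le2^{-G_1}$, it follows that
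\[ \Ex[\max(G_1,0)]\le4p\Delta+4r_0\kappa+1=\delta t. \]
By Markov's inequality, $\Pr[G_1>t]\le\delta$.

\emph{The crowded times.}
Times in $T$ have $u_\tau=0$. It therefore suffices to show that, except with probability $2\delta$, no time in $P_{j_1}\setminus T$ is crowded. By Definition \ref{dfn:fix}, except with probability $\delta$, every time in $P_{j_1}\setminus T$ has popularity below $p$.

Fix $\omega$, $j_1$, and a time $\tau\in P_{j_1}$ with $\pop(\tau)<p$. The number of $h\ge2$ with $\tau\in P_{j_h}$ is binomial, with mean at most $(m-1)p<r_0$. So $\tau$ is crowded with probability at most $(e/4)^{4r_0}\le e^{-r_0}$. A union bound over $P_{j_1}$ gives $Qe^{-r_0}\le\delta$.
\end{proof}

\subsection{The adversary}
\label{sec:attack:adv}

The conditional distributions below are those of the reference experiment. They depend only on the scheme and the fixing, so the adversary can sample from them without making queries.

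\begin{enumerate}
\item Choose $v,\rho,\xi$, and run the honest execution with the real oracle. This gives $\omega$, $y$ and $\Theta$.
\item Run the iterative process with the real oracle, and give up if it needs more than $10Q/\eps$ queries. Let $\theta$ be the resulting value of $\Theta^+$.
\item Perform the following \emph{trial} $M$ times.
\begin{enumerate}[noitemsep]
\item Sample $\Lambda'$ from the distribution of $\Lambda$ given $\Theta^+=\theta$. Let $j$ be its first position, and let $P$ be the pattern that it lists for $j$.
\item Sample $(v',\rho')$ from the distribution of $(v,\rho)$ given $\Lambda=\Lambda'$.
\item For $\tau=1,\ldots,N$, compute the query $x'_\tau$ and the distribution $q_\tau$ that are determined by $(\Lambda',v',\rho',a'_1,\ldots,a'_{\tau-1})$. If $\tau\in P$ and $x'_\tau\notin E$, query the real oracle, set $a'_\tau=\Or(x'_\tau)$, and abandon the trial if $q_\tau(a'_\tau)=0$. In all other cases, sample $a'_\tau$ from $q_\tau$.
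\item Let $\omega'=(v',\rho',a'_1,\ldots,a'_N)$. If $v'_j\ne v_j$, and the $j$'th verification accepts in both $\omega$ and $\omega'$, output $y$, $j$ and the two openings, and halt.
\end{enumerate}
\end{enumerate}

The number of queries is at most
\[ N+10Q/\eps+MQ\le81Q(N+MQ)=O(Q\cdot N\cdot2^t), \]
where we used $Q\le N$. This is the bound stated in Theorem \ref{thm:attack}.

\begin{claim}
\label{clm:valid}
Whenever the adversary produces an output, both openings are accepted with the real oracle.
\end{claim}

\begin{proof}
This is clear for the opening taken from $\omega$. If a trial is not abandoned, then $(\Lambda',\omega')$ has positive probability given $\Theta^+=\theta$. Hence the commitment in $\omega'$ is $y$, the $j$'th pattern of $\omega'$ is $P$, and every query of $\omega'$ that lies in $E$ has its recorded, real answer. The remaining queries at times in $P$ were answered by $\Or$. So the $j$'th verification runs with $\Or$ exactly as it does in $\omega'$.
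\end{proof}

\subsection{The adversary succeeds}
\label{sec:attack:success}

We compare a trial to an \emph{ideal sample}. This is a pair $(\Lambda',\omega')$ drawn from the distribution of $(\Lambda,\omega)$ given $\Theta^+=\theta$, independently of the adversary's own $\omega$. Let $j$ be its first position, and let $u'_\tau$ be the values $u_\tau$ computed from it. We say that the pair is \emph{good} for $\omega$ if:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\sum_{\tau\in P_j(\omega')}u'_\tau\le t$.
\item The $j$'th verification accepts in $\omega'$.
\item The $j$'th verification accepts in $\omega$.
\item $v'_j\ne v_j$.
\end{enumerate}

\begin{claim}
\label{clm:good}
With probability at least $0.9$ over $(\omega,\Theta^+)$ in the reference experiment, an ideal sample is good for $\omega$ with probability at least $3/8$.
\end{claim}

\begin{proof}
Let $\eta(\omega,\theta)$ be the probability that one of (i), (ii), (iii) fails, plus $\frac1n\sum_i\beta_i(\theta)$.

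Given $(\omega,\theta)$, the position $j$ is uniform. Given $j$ as well, $v'_j$ takes each of its two values with probability at least $\frac12-\beta_j(\theta)$. Hence the sample is good with probability at least $\frac12-\eta(\omega,\theta)$.

We now average over $(\omega,\Theta^+)$. The triple $(\Theta^+,\Lambda',\omega')$ is distributed as in the reference experiment. So (i) fails with probability at most $3\delta$ by Claim \ref{clm:share}, and (ii) fails with probability at most $\delta$ by correctness. As $j$ is independent of $\omega$, (iii) also fails with probability at most $\delta$. Together with Claim \ref{clm:free}, this gives $\Ex[\eta]\le6\delta$. By Markov's inequality, $\Pr[\eta>1/8]\le48\delta<0.1$.
\end{proof}

\begin{claim}
\label{clm:trial}
Suppose that an ideal sample is good for $\omega$ with probability at least $3/8$. Then, conditioned on everything that the adversary has seen before a trial, this trial produces an output with probability at least $2^{-t}/4$.
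\end{claim}

\begin{proof}
Let $S$ be the set of points outside $E$ that the adversary has already queried. Then $|S|\le N+MQ$. Conditioned on the adversary's history, $\Or$ is uniform outside $E\cup S$.

Call a pair $(\Lambda',\omega')$ \emph{fresh} if the $j$'th verification in $\omega'$ queries no point of $S$. By Claim \ref{clm:light}, an ideal sample fails to be fresh with probability at most $\eps|S|\le1/8$. So it is both good and fresh with probability at least $1/4$.

Fix a good and fresh pair, and let $\mu$ be its probability as an ideal sample. By the chain rule, $\mu$ is the product of the probabilities in steps (a) and (b) and of the values $q_\tau(a'_\tau)$ for $\tau\in[N]$. The probability that the trial generates this pair is the same product, except at times $\tau\in P$ with $x'_\tau\notin E$. At these times the trial queries distinct points that it has never queried before, so the factor is $2^{-w}$ in place of $q_\tau(a'_\tau)$. The trial therefore generates the pair with probability
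\[ \mu\cdot2^{-\sum_{\tau\in P}u'_\tau}\ge\mu\cdot2^{-t}, \]
where the inequality is (i). By (ii), (iii) and (iv), it then produces an output. Summing over all good and fresh pairs proves the claim.
\end{proof}

We can now finish the proof of Theorem \ref{thm:attack}. Until the adversary gives up, its first two steps are distributed as in the reference experiment. By Claim \ref{clm:light} and Markov's inequality, it gives up with probability at most $0.1$. By Claim \ref{clm:good}, the assumption of Claim \ref{clm:trial} fails with probability at most $0.1$. If neither happens, all $M$ trials fail with probability at most $(1-2^{-t}/4)^M\le e^{-3}<0.05$. By Claim \ref{clm:valid}, the adversary succeeds with probability at least $3/4$. This proves Theorem \ref{thm:attack}.

\section{Lower bounds for vector commitments and accumulators}
\label{sec:main}

\paragraph{A more general statement.}
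Theorems \ref{thm:fix} and \ref{thm:attack}, together with $\kappa\log(2Q)\le\tk$, give the following attack. It makes no assumption on the security of the scheme.

\begin{theorem}
\label{thm:general}
There is a constant $C\ge1$ such that the following holds. Every vector commitment with $n_0=\frac{n}{c(L+\tk+1)}\ge C\log^2(2Q)$ is broken by an adversary that makes at most
\[ Q\cdot N\cdot2^{\,C\cdot(L/\log n_0+\tk+1)} \]
queries, and that computes $y$ honestly from uniformly chosen $v$ and $\rho$.
\end{theorem}

\paragraph{Theorem \ref{thm:main} follows from Theorem \ref{thm:general}.}
Let $\gamma=1/(8C)$. There is nothing to prove if $n\le c\lambda^5$ or if $L\ge\lambda\log n$, so assume that neither holds. For large $\lambda$ we then have $L+\tk+1\le\lambda^2$. Since $Q\le N\le2^{\lambda/4}$,
\[ n_0\ge\frac{n}{c\lambda^2}\ge\lambda^3\ge C\log^2(2Q). \]
So Theorem \ref{thm:general} applies, and by $\lambda$-security its query bound exceeds $2^\lambda$. As $QN\le2^{\lambda/2}$, we obtain
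\[ \frac{L}{\log n_0}\ge\frac{\lambda}{2C}-\gamma\lambda-1\ge\gamma\lambda. \]
The theorem follows because $n_0\ge n/(c\lambda^5)$.

\paragraph{Corollary \ref{cor:all} follows from Theorem \ref{thm:main}.}
If $Q\ge\log n$, then $\lambda Q$ alone satisfies the bound. Otherwise $Q\le\lambda^{0.49}$, and (\ref{eq:kappa}) gives $\tk=O(\lambda^{0.98}\log^2\lambda)$. This is at most $\gamma\lambda$ for large $\lambda$, so Theorem \ref{thm:main} applies.

\paragraph{Accumulators.}
An accumulator \cite{BdM93} maps a set to a $c$-bit value, and gives each member an $L$-bit witness. An adversary wins if it outputs a set, the coins used to accumulate it, and an accepted witness for a non-member.

Consider an accumulator for $n$-element subsets of a universe of size at least $2n$, and identify part of the universe with $[n]\times\B$. Commit to $v$ by accumulating $\{(i,v_i):i\in[n]\}$, and open position $i$ with the witness for $(i,v_i)$. The adversary of Theorem \ref{thm:general} computes the accumulated value honestly, and finds a witness for some $(j,1-v_j)$, which is a non-member. Hence Theorem \ref{thm:main} and Corollary \ref{cor:all} also bound the length of witnesses, with $N$, $Q$ and $\kappa$ measured for these sets.

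\section{Conclusion and Open Problems}
\label{sec:open}

The main question left open is whether Theorem \ref{thm:main} holds for every verifier that makes $\poly(\lambda)$ queries. Our proof conditions on patterns twice: to make the sets in Claim \ref{clm:shared} constant, and to tell the adversary which answers must be real. Removing the condition on $\tk$ would require a cheaper substitute in both places.

We also mention the following questions.
\begin{itemize}[noitemsep]
\item A Merkle tree opens $k$ random positions with $O(k\lambda\log(n/k))$ bits. Is this optimal for schemes that have a separate procedure for opening many positions at once?
\item We made no attempt to optimize $\gamma$. What is the best constant in front of $\lambda\log n$?
\item Can the cost of fixing popular queries be used to prove lower bounds for other hash trees in the random oracle model, such as the keys of puncturable pseudorandom functions?
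\end{itemize}

\end{document}
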